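\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\VV}{{\mathcal V}}
\renewcommand{\SS}{{\mathcal S}}
\newcommand{\bos}{{\operatorname{bos}}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\tpi}{2\pi\mathrm{i}}

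\title[Superperiods near the boundary]{Superperiods near the boundary of the moduli space of supercurves via explicit cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Felder, Kazhdan and Polishchuk on the behavior
of the superperiod map near the boundary of the moduli space of stable supercurves.
We write down \v Cech cocycles that form a basis of the canonical extension of the
Gauss--Manin connection, and read off the superperiod matrix from this basis.
The argument uses neither $D$-modules nor limit mixed Hodge structures, and it treats
Neveu--Schwarz and Ramond nodes, in any configuration, at once.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

Our reference for stable supercurves and their moduli space $\ov{\SS}_g$ is \cite{FKP-st}.
A family of stable supercurves $\pi:X\to S$ carries a derivation
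$\de:\OO_X\to\om_{X/S}$ with values in the relative dualizing sheaf. If $\pi$ is smooth,
$\de$ is locally surjective with kernel $\pi^{-1}\OO_S$, so sections of $\om_{X/S}$ have
periods. If, moreover, the underlying spin structures have no global sections, then a
symplectic basis $(\a_i,\b_i)$ of homology determines the normalized differentials
$\om_1,\ldots,\om_g$ and the \emph{superperiod matrix} $\Om$:
$$\int_{\a_j}\om_i=\de_{ij},\qquad \int_{\b_j}\om_i=\Om_{ij}.$$

The main theorem of Felder, Kazhdan and Polishchuk in \cite{FKP} says that these objects
degenerate just as they do for ordinary curves. It consists of two statements.
First, $\ov{\VV}=R^1\pi_*[\OO_X\to\om_{X/S}]$ is the canonical extension of the
Gauss--Manin connection \cite[Thm.\ 3.6]{FKP}. Second, the $\om_i$ extend to sections
of $\ov{\VV}$, and $\Om$ is regular up to explicit logarithmic terms, with a
nondegenerate limit for the block not involving vanishing cycles \cite[Thm.\ 3.10]{FKP}.

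The proof in \cite{FKP} develops canonical extensions on superschemes from the results of
Penkov \cite{Penkov} and Deligne \cite{Del}. It constructs a logarithmic connection on
$\ov{\VV}$ using logarithmic de Rham complexes, and computes its residue by a spectral
sequence, with separate calculations at Neveu--Schwarz (NS) and Ramond nodes. It then passes
to one-parameter slices, applies the limit mixed Hodge structure of \cite{Schmid},
\cite{Steenbrink}, and concludes using growth estimates, the symmetry of $\Om$ and the
Hartogs theorem.

\subsection{Results and method}

We prove both statements without any of these steps (see Theorem \ref{main-thm} and
Corollary \ref{standard-cor}). The first one is proved with no condition on the spin
structure, and the second for an arbitrary configuration of nodes.

The idea is as follows. Near a node of either type there are even functions $z,w$ whose
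product is a function $q$ on the base. Take a cohomology class of the smooth fiber and remove
a neighborhood of the node. On the two resulting collars the class is represented by
$m\log z$ and $-m\log w$, for some $m\in\C$. Both are primitives of the section
$m\,\de z/z$ of $\om_{X/S}$, which is regular at the node. So we get a cocycle over the whole
base. The two primitives differ by $m\log q$, and this accounts for all the logarithms in the
theorem. It remains to see that our cocycles form a basis. This can be tested modulo odd
parameters, where it follows from Riemann's bilinear relations.

Besides the definitions and Deligne's formal equation of a node, we use only classical facts:
the topology of nodal degenerations, cohomology and base change for ordinary curves, and Artin
approximation (to make the equation $zw=q$ convergent). The applications to genus $2$ in
\cite{FKP}, and the regularity of the superstring measure, are not reproved here.

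\subsection{Earlier work}

The statement, including the formula for $\ov{\VV}$, is due to \cite{FKP}. Particular
degenerations of superperiods were computed by Witten \cite{Witten} and by D'Hoker and Phong
\cite[Sec.\ 5]{DP}. For ordinary curves the asymptotics goes back to Fay \cite{Fay} and Yamada
\cite{Yamada}; for arbitrary stable curves see Hu and Norton \cite{HN}, who attribute the
logarithmic term to Taniguchi. The basis we construct is the one given by Deligne's formula for
a canonical extension \cite{Del}. Using logarithms of local coordinates to compare topological
and de Rham cohomology of a degeneration is a classical device (see \cite{Steenbrink},
\cite{KN}), and so is the filtration by powers of the odd ideal. Our contribution is to
observe that in the super case they give the basis directly, and that the whole theorem follows
from it.

\subsection*{Conventions}
We work over $\C$. Families are algebraic, but all sheaves are taken in the classical topology.
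For a smooth base $S$ we write $\NN\subset\OO_S$ for the ideal generated by odd functions and
$S_\bos$ for the manifold with structure sheaf $\OO_S/\NN$. Higher direct images commute with
analytification, by GAGA applied to the quotients of the $\NN$-adic filtration.
The parity of $\om_{X/S}$ is such that $\de$ is even. The absolute value of an even function
means that of its reduction modulo nilpotents.

\section{Degenerating families of supercurves}

\subsection{The setup}\label{setup-sec}

Let $\pi:X\to S$ be a family of stable supercurves of genus $g$ over a smooth base. We replace
$S$ by a polydisc around a point $0$, which we shrink whenever needed. Let $C\to S_\bos$ be the
underlying family of stable curves, $L$ its spin structure, and $(C_0,L_0)$ the fiber over $0$.
We set
$$K=[\OO_X\stackrel{\de}{\to}\om_{X/S}],\qquad K_C=[\OO_C\stackrel{d}{\to}\om_{C/S_\bos}],
\qquad \ov{\VV}=R^1\pi_*K,$$
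with both complexes in degrees $0$ and $1$. We recall three foundational facts.

\smallskip\noindent
(a) The sheaves $\OO_X$ and $\om_{X/S}$ are flat over $S$ and compatible with base change, as
for any flat Cohen--Macaulay morphism (see \cite{MZ}, \cite[Sec.\ 2]{BHM}). The sheaf $L$ is flat
over $S_\bos$ with torsion-free fibers, $L\simeq\underline{\operatorname{Hom}}(L,\om_{C/S_\bos})$,
and (see \cite[Sec.\ 2.2]{FKP-st})
\begin{equation}\label{red-eq}
K/\NN K=K_C\oplus[L\stackrel{\sim}{\to}L].
\end{equation}

\smallskip\noindent
(b) Away from the nodes, $K$ is a resolution of $\pi^{-1}\OO_S$. (In superconformal coordinates
$(x,\theta)$, $\de$ is the operator $\partial_\theta+\theta\partial_x$.) So over the locus of
smooth fibers $C_s$ the sheaf $\ov{\VV}$ is the bundle associated with the local system
$H^1(C_s,\C)$. The Gauss--Manin connection $\nabla$ has this local system as its horizontal
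sections.

\smallskip\noindent
(c) By Deligne's description of deformations of nodes (see \cite{Del-letter},
\cite[Sec.\ 3.2]{FKP-st}), for each node $e\in C_0$ there are even elements
$\hat z,\hat w\in\widehat{\OO}_{X,e}$ that generate the maximal ideal of $\widehat{\OO}_{C_0,e}$
and satisfy $\hat z\hat w=\hat t$ (Ramond node) or $\hat z\hat w=-\hat t^2$ (NS node), with
$\hat t\in\widehat{\OO}_{S,0}$. If $S$ is \'etale over $\ov{\SS}_g$, the boundary divisor has
normal crossings, with one branch $t_e=0$ for each node, and $t_e$ equals $\hat t$ up to a unit
(see \cite[Sec.\ 7]{FKP-st}). After rescaling $\hat w$ we then have $\hat z\hat w=t_e^{a_e}$,
where $a_e=1$ for a Ramond node and $a_e=2$ for an NS node.

\smallskip
From now on we assume that $D=(t_1\cdots t_n=0)$ is a normal crossing divisor in $S$, and that
for each node $e$ the elements in (c) can be chosen so that
\begin{equation}\label{formal-eq}
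\hat z\hat w=q_e,\qquad\text{where $q_e$ is a monomial in }t_1,\ldots,t_n.
\end{equation}
This includes the families considered in \cite[Thms.\ 3.6, 3.10]{FKP}, for which
$q_e=t_e^{a_e}$. The fibers over $S^*=S\setminus D$ are smooth.

\subsection{The main theorem}

Fix $s\in S^*$, and let $v_e\in H_1(C_s,\Z)$ be the vanishing cycle of the node $e$. The $v_e$
generate a primitive isotropic subgroup, of some rank $k$. Choose a symplectic basis
$(\a_i,\b_i)$, with $\a_i\cdot\b_j=\de_{ij}$, such that this subgroup is generated by
$\a_1,\ldots,\a_k$. Let $(\a_i^*,\b_i^*)$ be the dual basis of $H^1(C_s,\C)$, viewed as multivalued
horizontal sections of $\ov{\VV}|_{S^*}$. Write
$$v_e=\sum_i n_{ei}\a_i,\qquad \ell_{ij}=\frac{1}{\tpi}\sum_e n_{ei}n_{ej}\log q_e .$$
Note that $\ell_{ij}=0$ unless $i,j\le k$. The cycles $(\a_i,\b_i)_{i>k}$ give a symplectic basis
for the (possibly disconnected) normalization $\wt C_0$ of $C_0$.

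\begin{theorem}\label{main-thm}
(i) Near $0$, the sheaf $\ov{\VV}$ is free, with a basis $A_1,\ldots,A_g,B_1,\ldots,B_g$ such that
over $S^*$ one has
\begin{equation}\label{basis-eq}
A_i=\a_i^*+\sum_j\ell_{ij}\b_j^*,\qquad B_j=\b_j^*.
\end{equation}
The connection $\nabla$ has logarithmic poles along $D$ with nilpotent residues, so $\ov{\VV}$ is
the canonical extension.

\noindent
(ii) Assume that $H^0(C_0,L_0)=0$. Then the normalized differentials $\om_i$ extend to a basis of
$\pi_*\om_{X/S}$, which is a subbundle of $\ov{\VV}$, and
$$\Om_{ij}=\ell_{ij}+R_{ij},\qquad\text{with $R_{ij}$ holomorphic on $S$}.$$

\noindent
(iii) Under the same assumption, $(R_{ij}(0))_{i,j>k}$ is the period matrix of $\wt C_0$.
In particular, the matrix $(\ov{\Om}_{ij}-\Om_{ij})_{i,j>k}$ is invertible near $0$.
\end{theorem}

The proof is given in Sec.\ \ref{proof-sec}.

\section{Extending cohomology classes across the boundary}

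\subsection{A neighborhood of a node}

\begin{lemma}\label{node-lem}
Near a node $e$ there exist even functions $z,w$ on $X$, generating the maximal ideal of
$\OO_{C_0,e}$, and a section $\si$ of $\om_{X/S}$, such that
$$zw=q_e,\qquad \de z=z\si,\qquad \de w=-w\si .$$
\end{lemma}

\begin{proof}
Write $\OO_{X,e}=P/(F_1,\ldots,F_p)$, where $P=\C\{x\}\otimes\bigwedge(\theta)$ is the ring of
convergent series in finitely many even and odd variables, and lift $q_e$ to $P$.
By \eqref{formal-eq}, the equation $zw-q_e=\sum G_jF_j$ in the unknowns $z,w,G_j$ has a formal
solution with $z,w$ even. Expanding in the $\theta$'s turns it into a finite system of polynomial
equations over $\C\{x\}$. By Artin's theorem \cite[Thm.\ 1.2]{Artin}, a formal solution of such a
system agrees to any given order with a convergent one. Agreement modulo $(x)^2$ gives the
required $z$ and $w$.

By (a), the successive quotients of the finite filtration $\NN^m\om_{X/S}$ are direct sums of
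copies of $\om_{C/S_\bos}$ and $L$. These are maximal Cohen--Macaulay $\OO_C$-modules. The locus
$z=w=0$ is finite over $(q_e=0)$, so it has codimension $2$ in $C$. Hence $(z,w)$ is a regular
sequence on each quotient, and therefore on the stalk of $\om_{X/S}$ at $e$. Now
$w\,\de z+z\,\de w=\de q_e=0$ gives first $\de z=z\si$ for some $\si$, and then $\de w=-w\si$.
\end{proof}

Fix such $z_e,w_e,\si_e$ for every node. The map $(z_e,w_e,\pi)$ identifies a neighborhood of $e$
in $C$ with a neighborhood of the origin in $(zw=q_e)\subset\C^2\times S_\bos$, since both are flat
over $S_\bos$ and the map is an isomorphism on the central fibers. Choose a small $r>0$, shrink $S$
so that $|q_e|<r^2$, and cover $X$ by the open sets
$$W_e=\{|z_e|,|w_e|<2r\},\qquad U=X\setminus\bigcup_e\{|z_e|,|w_e|\le r\}.$$
The $W_e$ are disjoint, and $U\cap W_e$ is the disjoint union of two collars
$$W_e^+=\{r<|z_e|<2r\},\qquad W_e^-=\{r<|w_e|<2r\}.$$
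By Ehresmann's theorem $U\to S$ is topologically trivial. Thus its fibers $U_s$ and $U_0$ have the
same homology, and a class $\ga\in H^1(C_s,\C)$ determines a class $\ga|_U\in H^1(U,\C)$.

We orient $v_e$ as a counterclockwise circle in the coordinate $z_e$ on $W_e^+$, or equivalently,
a clockwise circle in the coordinate $w_e$ on $W_e^-$. Let $v_e^*\in H^1(C_s,\C)$ be the class
$x\mapsto v_e\cdot x$. The exact sequence of the pair $(C_s,U_s)$ shows that the $v_e^*$ span the
kernel of $H^1(C_s,\C)\to H^1(U_s,\C)$. Dually, the cycles orthogonal to all $v_e$ can be
represented in $U_s$. This applies to all $\a_j$, and to $\b_j$ for $j>k$.

\subsection{The cocycles}

A \v Cech $1$-cocycle of $K$ is a pair $(g_{\la\mu},\phi_\la)$, where $(g_{\la\mu})$ is a cocycle of
$\OO_X$ and the $\phi_\la$ are sections of $\om_{X/S}$ with $\de g_{\la\mu}=\phi_\mu-\phi_\la$.
Coboundaries have the form $(h_\mu-h_\la,\de h_\la)$. So a section $\phi$ of $\om_{X/S}$ with local
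primitives $h_\la$ has the same class as $(h_\la-h_\mu,0)$. Accordingly, the period of a locally
constant cocycle $(c_{\la\mu})$ on a loop is the sum of the $c_{\la\mu}$ over its successive
passages from a chart $\la$ to a chart $\mu$.

For example, let $\eps_e$ be the constant cocycle on $X$ whose component for the pair $(U,W_e)$
is $-1$ on $W_e^-$ and $0$ on $W_e^+$, and whose components at the other nodes vanish.
A path entering $W_e$ through $W_e^-$ moves in the direction of increasing $|z_e|$, so $\eps_e$
restricts to $v_e^*$ on $C_s$.

\begin{prop}\label{cocycle-prop}
For every $\ga\in H^1(C_s,\C)$ there is a class $\wt\ga\in H^1(X,K)$ whose restriction to $U$
is $\ga|_U$, and such that over $S^*$ one has
\begin{equation}\label{twist-eq}
\wt\ga=\ga+\frac{1}{\tpi}\sum_e\ga(v_e)\log q_e\cdot v_e^* .
\end{equation}
If $\ga(v_e)=0$ for all $e$, then $\wt\ga$ comes from $H^1(X,\C)$.
\end{prop}

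\begin{proof}
Represent $\ga|_U$ by a locally constant $\C$-valued cocycle $(c_{\la\mu})$ for an open covering
$(U_\la)$ of $U$, and put $m_e=\ga(v_e)/\tpi$. By a \emph{branch} of a multivalued function we mean
a function that locally differs from it by a complex constant.

The branches of $m_e\log z_e$ on $W_e^+$ form a $\C$-torsor with period $\ga(v_e)$ on $v_e$, and so
do the branches of $-m_e\log w_e$ on $W_e^-$. Since each collar retracts to a circle, these torsors
represent the restrictions of $\ga|_U$. So there are functions $f_{\la e}$ on $U_\la\cap W_e$, which
are branches of $m_e\log z_e$ on $W_e^+$ and of $-m_e\log w_e$ on $W_e^-$, such that
$f_{\la e}-f_{\mu e}=c_{\la\mu}$. By Lemma \ref{node-lem}, $\de f_{\la e}=m_e\si_e$ on both collars.
Therefore
$$g_{\la\mu}=c_{\la\mu},\qquad g_{\la e}=f_{\la e},\qquad \phi_\la=0,\qquad \phi_e=m_e\si_e$$
is a cocycle $\xi$ of $K$ for the covering of $X$ by the $U_\la$ and the $W_e$. It restricts to
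$\ga|_U$ on $U$, and it is $\C$-valued if all $m_e$ vanish.

Over a small ball around $s$ in $S^*$, consider the cocycle
$$\xi'=\xi-\sum_e m_e\log q_e\cdot\eps_e .$$
Here $z_e$ is invertible on all of $W_e$. Since $\log q_e-\log w_e$ is a branch of $\log z_e$, the
components $g_{\la e}$ of $\xi'$ are branches of $m_e\log z_e$ on \emph{both} collars. Cover each
$W_e$ by sets carrying a branch of $m_e\log z_e$, and subtract the coboundary of the $0$-cochain
given by these branches (and by zero on the $U_\la$). This kills $\phi_e$ and leaves a locally
constant $\C$-valued cocycle, with the same components $c_{\la\mu}$ on $U$.

So $\xi'$ represents a class $\ga'\in H^1(C_s,\C)$ that agrees with $\ga$ on $U_s$. Hence
$\ga-\ga'=\sum_e c_ev_e^*$ with $c_e\in\C$. The class $\wt\ga$ of $\xi+\sum_e c_e\eps_e$ satisfies
\eqref{twist-eq} over our ball, and therefore over $S^*$ by analytic continuation. The other
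assertions hold because the $\eps_e$ are $\C$-valued and vanish on $U$.
\end{proof}

We define
$$A_i=\wt{\a_i^*},\qquad B_j=\wt{\b_j^*}.$$
Since $\a_i^*(v_e)=n_{ei}$, $\b_j^*(v_e)=0$ and $v_e^*=\sum_j n_{ej}\b_j^*$, these classes satisfy
\eqref{basis-eq}. Moreover, the $B_j$ come from $H^1(X,\C)$.

\section{The superperiod map near the boundary}

\subsection{The underlying family of curves}

\begin{lemma}\label{even-lem}
Near $0$, the images of the $B_j$ form a basis of $R^1\pi_*\OO_C$, and the images of the $A_i$ and
$B_j$ form a basis of $R^1\pi_*K_C$.
\end{lemma}

\begin{proof}
Recall that $\pi_*\OO_C=\OO_{S_\bos}$, and that $\pi_*\om_{C/S_\bos}$ and $R^1\pi_*\OO_C$ are locally
free of rank $g$ and commute with base change. Thus we have an exact sequence
\begin{equation}\label{even-seq}
0\to\pi_*\om_{C/S_\bos}\to R^1\pi_*K_C\to R^1\pi_*\OO_C,
\end{equation}
and a similar one for $C_0$.

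For the first assertion, suppose that $B=\sum c_jB_j$, with $c_j\in\C$, maps to zero in
$H^1(C_0,\OO)$. Then its image in $H^1(C_0,K_{C_0})$ is the class of some
$\phi\in H^0(C_0,\om_{C_0})$. On cycles in $U_0$ the periods of $\phi$ are those of
$\sum c_j\b_j^*$, so they vanish on all $v_e$ and all $\a_j$. Hence $\phi$ has no residues, and it is
a holomorphic differential on $\wt C_0$ with zero $\a$-periods. By Riemann's bilinear relations,
$\phi=0$. Now $B$ comes from $H^1(X,\C)$, and the map $H^1(C_0,\C)\to H^1(C_0,K_{C_0})$ is injective
because $\C$ is the kernel of $d$. So this topological class vanishes on $C_0$, hence on a
neighborhood of $C_0$, hence on nearby smooth fibers. There it equals $\sum c_j\b_j^*$, so all $c_j$
are zero. Thus the $g$ classes $B_j$ form a basis of $H^1(C_0,\OO)$, and so of $R^1\pi_*\OO_C$
near $0$.

It follows that the last map in \eqref{even-seq} is onto, and that there are functions $r_{ij}$ on
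$S_\bos$ such that $\phi_i=A_i+\sum_j r_{ij}B_j$ lies in $\pi_*\om_{C/S_\bos}$. Restricting to $U_0$ we
find $\int_{\a_j}\phi_i|_{C_0}=\de_{ij}$. So the $\phi_i$ are independent on $C_0$ and form a basis of
$\pi_*\om_{C/S_\bos}$ near $0$. By \eqref{even-seq}, $(\phi_i,B_j)$ is a basis of $R^1\pi_*K_C$, hence
so is $(A_i,B_j)$.
\end{proof}

\subsection{Adding odd parameters}

\begin{lemma}\label{lift-lem}
Let $F$ be either $\OO_X$ or $K$. Suppose that for each $p=0,1$ we are given $r_p$ even sections of
$R^p\pi_*F$ whose images form an $\OO_{S_\bos}$-basis of $R^p\pi_*(F/\NN F)$. Then they form an
$\OO_S$-basis of $R^p\pi_*F$.
\end{lemma}

\begin{proof}
By flatness, $\NN^mF/\NN^{m+1}F=(\NN^m/\NN^{m+1})\otimes F/\NN F$, where $\NN^m/\NN^{m+1}$ is a free
$\OO_{S_\bos}$-module of finite rank. So for $p=0,1$ the given sections define maps
$$(\NN^m)^{\oplus r_p}\stackrel{u_m}{\longrightarrow}R^p\pi_*(\NN^mF)\longrightarrow
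R^p\pi_*(\NN^mF/\NN^{m+1}F)\simeq(\NN^m/\NN^{m+1})^{\oplus r_p},$$
whose composition is the natural projection. In particular, the second map is onto, and the long
exact sequence breaks up into the sequences
$$0\to R^p\pi_*(\NN^{m+1}F)\to R^p\pi_*(\NN^mF)\to(\NN^m/\NN^{m+1})^{\oplus r_p}\to0\qquad(p=0,1).$$
Since $\NN$ is nilpotent, descending induction on $m$ shows that every $u_m$ is an isomorphism.
Take $m=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main-thm}}\label{proof-sec}

(i) By \eqref{red-eq}, $K/\NN K$ is quasi-isomorphic to $K_C$. By Lemma \ref{even-lem}, we can apply
Lemma \ref{lift-lem} to $F=K$, with the section $1$ in degree $0$ and the sections $A_i,B_j$ in
degree $1$. So $(A_i,B_j)$ is a basis of $\ov{\VV}$. Differentiating \eqref{basis-eq} we get
$$\nabla A_i=\frac{1}{\tpi}\sum_{e,j}n_{ei}n_{ej}\frac{dq_e}{q_e}\otimes B_j,\qquad\nabla B_j=0.$$
As the $q_e$ are monomials, the poles are logarithmic. Each residue maps the $A_i$ into the span of
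the $B_j$ and kills the $B_j$, so its square is zero.

\smallskip\noindent
(ii) By Serre duality $H^1(C_0,L_0)=0$ as well, so $R\pi_*L=0$ near $0$. Since
$\OO_X/\NN\OO_X=\OO_C\oplus L$, Lemmas \ref{even-lem} and \ref{lift-lem} show that
$\pi_*\OO_X=\OO_S$ and that the images of the $B_j$ form a basis of $R^1\pi_*\OO_X$. Hence the sequence
$$0\to\pi_*\om_{X/S}\to\ov{\VV}\to R^1\pi_*\OO_X\to0$$
is exact, and there are unique even functions $R_{ij}$, holomorphic on $S$, such that
$$\om_i:=A_i+\sum_jR_{ij}B_j$$
lies in $\pi_*\om_{X/S}$. By (i), the $\om_i$ form a basis of $\pi_*\om_{X/S}$, and this is a subbundle
of $\ov{\VV}$. Over $S^*$, \eqref{basis-eq} gives
$$\om_i=\a_i^*+\sum_j(\ell_{ij}+R_{ij})\b_j^*.$$
This says that the $\om_i$ are the normalized differentials and that $\Om_{ij}=\ell_{ij}+R_{ij}$.

\smallskip\noindent
(iii) On cycles in $U_0$ the periods of $\om_i|_{C_0}$ are those of $\a_i^*+\sum_jR_{ij}(0)\b_j^*$.
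So for $i>k$ the differential $\om_i|_{C_0}$ has no residues, and its periods on $\a_j$ and $\b_j$, for
$j>k$, are $\de_{ij}$ and $R_{ij}(0)$. Thus $(R_{ij}(0))_{i,j>k}$ is the period matrix of $\wt C_0$,
whose imaginary part is positive definite. Finally, $\Om_{ij}=R_{ij}$ for $i,j>k$.
\qed

\subsection{Bases with standard monodromy}

Let $S$ be \'etale over $\ov{\SS}_g$ and let $H^0(C_0,L_0)=0$. In \cite[Sec.\ 3.4]{FKP} the
nonseparating nodes are numbered $1,\ldots,k$, and the symplectic basis is required to have
\emph{standard monodromy}. This means that the loop in $\ov{\mathcal M}_g$ around the $j$th
nonseparating branch adds $\a_j$ to $\b_j$ and fixes the other basis elements, while the loops around
separating branches act trivially. By the Picard--Lefschetz formula $x\mapsto x+(v_e\cdot x)v_e$,
this amounts to $v_j=\pm\a_j$ for $j\le k$ and $v_e=0$ for the separating nodes.

The following corollary contains \cite[Thm.\ 3.10 and Cor.\ 3.11]{FKP}. For its last part we take a
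second such chart, at a spin structure without sections on the same curve $C_0$. We denote by
$\wt\Om,\wt R,\wt t_j$ the corresponding objects on the complex conjugate of that chart, and by $b_j$
its exponents.

\begin{cor}\label{standard-cor}
Suppose that the symplectic basis has standard monodromy.

\noindent
(i) The $\om_i$ extend to sections of the canonical extension $\ov{\VV}$.

\noindent
(ii) The functions $\Om_{jj}-\log(t_j^{a_j})/\tpi$, for $j\le k$, and all the other entries of $\Om$
are regular. The matrix $(\ov{\Om}_{ij}-\Om_{ij})_{i,j>k}$ is invertible near $0$.

\noindent
(iii) Near the origin of the product of the two charts,
$$\det(\Om-\wt\Om)=u\cdot\prod_{j=1}^k\log(t_j^{a_j}\,\wt t_j^{\,b_j}),$$
where $u$ and $u^{-1}$ are bounded.
\end{cor}

\begin{proof}
Here $(\ell_{ij})$ is diagonal, with entries $\log(t_j^{a_j})/\tpi$ for $j\le k$ and $0$ for $j>k$.
So (i) and (ii) are contained in Theorem \ref{main-thm}.

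For (iii), put $y_j=\log(t_j^{a_j}\,\wt t_j^{\,b_j})$. Then
$$\Om-\wt\Om=\frac{1}{\tpi}\operatorname{diag}(y_1,\ldots,y_k,0,\ldots,0)+R-\wt R.$$
Dividing the $j$th row by $y_j$ for $j\le k$, we see that $u$ is a polynomial in the $y_j^{-1}$ with
holomorphic coefficients. Its constant term is $(\tpi)^{-k}\det(R_{ij}-\wt R_{ij})_{i,j>k}$, which is
invertible by Theorem \ref{main-thm}(iii). Since $y_j^{-1}\to0$ at the origin, the assertion follows.
\end{proof}

\begin{remark}
Some stable curves admit no basis with standard monodromy, but Theorem \ref{main-thm} still applies to
them. For two copies of $\P^1$ meeting at three points, the vanishing cycles are $\a_1$, $\a_2$ and
$\a_2-\a_1$. If $q_1,q_2,q_{12}$ are the corresponding parameters, then up to a holomorphic summand
$$\tpi\,\Om=\begin{pmatrix}\log q_1+\log q_{12}&-\log q_{12}\\
-\log q_{12}&\log q_2+\log q_{12}\end{pmatrix},$$
which is the matrix obtained separately in \cite[Lem.\ 3.12]{FKP}.
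\end{remark}

\end{document}
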